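\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\MD}{\mathcal{MD}^\infty}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tr}{\operatorname{Tr}_n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{Spt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\textsc{\underline{Step #1}: #2.}}

\title[Normal traces by comparison with constants]{Normal traces and continuity equations on bounded domains by comparison with constants}
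\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Crippa, De Rosa, Inversi and Nesi on normal traces. The first identifies the normal Lebesgue trace of a bounded measure-divergence field with the distributional one. The second gives uniqueness, and a renormalization formula up to the boundary, for the continuity equation on a Lipschitz domain when the velocity is not $BV$ up to the outflow boundary. In both cases we obtain an identity between traces from an upper bound with a non-sharp constant, applied after subtracting a rational vector or number. The hypotheses are unchanged, and no theorem on Minkowski contents or on the extension of boundary data is needed.
\end{abstract}

\maketitle

\section{Introduction}

In this note $\Omega\subset\R^d$, $d\geq2$, is a bounded open set with Lipschitz boundary, $n$ is its outward unit normal and $\sigma:=\mathcal H^{d-1}\llcorner\partial\Omega$. We begin with the two notions of trace that are to be compared.

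\begin{definition}[Distributional normal trace]
We write $u\in\MD(\Omega)$ if $u\in L^\infty(\Omega;\R^d)$ and $\dv u$ is a finite measure on $\Omega$. For such a field we set
\[
\langle\Tr(u;\partial\Omega),\varphi\rangle:=\int_\Omega\varphi\,d(\dv u)+\int_\Omega u\cdot\nabla\varphi\,dy\qquad\forall\varphi\in C^1_c(\R^d).
\]
\end{definition}

This distribution is represented by a function in $L^\infty(\sigma)$, see \cite[Proposition 3.2]{ACM}. The fact is also recovered in Section \ref{S:trace}.

\subsection{The normal Lebesgue trace}
A stronger, pointwise notion is due to De Rosa and Inversi \cite{DI}. Let $\delta:=\dist(\cdot,\R^d\setminus\Omega)$, which inside $\Omega$ is the distance from $\partial\Omega$. For a bounded scalar or vector function $h$ on $\Omega$ put
\[
A_r[h](x):=\frac1{r^d}\int_{B_r(x)\cap\Omega}|h(y)|\,dy,\qquad x\in\partial\Omega.
\]

\begin{definition}[Normal Lebesgue trace]
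Let $\Sigma\subset\partial\Omega$ be measurable. A function $u_n$ on $\Sigma$ is the outward normal Lebesgue trace of $u$ on $\Sigma$ if\footnote{In \cite{CDIN} the limit is taken along each sequence $r_k\to0$, with a null set that may depend on the sequence. This is equivalent, because $A_r[h]\leq2^dA_{2^{-j}}[h]$ for $2^{-j-1}<r\leq2^{-j}$.}
\[
\lim_{r\to0}A_r[u\cdot\nabla\delta+u_n(x)](x)=0\qquad\text{for $\sigma$-a.e. }x\in\Sigma.
\]
\end{definition}

For $\Sigma=\partial\Omega$, the next statement is the first main theorem of Crippa, De Rosa, Inversi and Nesi \cite[Theorem 1.4]{CDIN}.

\begin{theorem}\label{T:trace}
If $u\in\MD(\Omega)$ has a normal Lebesgue trace $u_n$ on a measurable set $\Sigma\subset\partial\Omega$, then $u_n=\Tr(u;\partial\Omega)$ $\sigma$-a.e. on $\Sigma$.
\end{theorem}

The proof in \cite{CDIN} computes the exact limit of integrals over thin boundary layers. To do so it derives the weak convergence of one-sided Minkowski contents from Federer's theorem and the area formula, and then combines the theorems of Lusin, Egorov, Tietze and Vitali. Inversi \cite{Inv} includes a short proof for the more restrictive case in which the whole vector $u$ has one-sided Lebesgue limits.

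We only bound the layer integrals from above, by Fubini's theorem. Applied to $u-\xi$, the bound gives
\[
|\Tr(u;\partial\Omega)-\xi\cdot n|\leq C\,|u_n-\xi\cdot n|\qquad\text{a.e. on }\Sigma,\quad\forall\xi\in\Q^d.
\]
The right-hand side can be made arbitrarily small at each point, so the value of $C$ does not matter.

\subsection{Applications to the continuity equation}
Let $Q:=\Omega\times(0,T)$ and $\Lambda:=\partial\Omega\times(0,T)$. We consider
\begin{equation}\label{CE}
\left\{\begin{array}{rcll}
\partial_t\rho+\dv(\rho u)&=&c\rho+f&\text{in }Q,\\
\rho&=&g&\text{on }\Gamma^-,\\
\rho(\cdot,0)&=&\rho_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $\Lambda=\Gamma^-\cup\Gamma^+$ is the partition into the inflow part and its complement. These sets and the notion of solution are recalled in Definition \ref{D:sol}.

Away from the boundary, the theory of \eqref{CE} is that of DiPerna--Lions \cite{DL} and Ambrosio \cite{Amb}. Crippa, Donadello and Spinolo \cite{CDS} proved uniqueness for fields that are $BV$ up to all of $\partial\Omega$. The second main theorem of \cite{CDIN}, Theorem 1.6 there, needs this regularity only near $\Gamma^-$. In its statement a subscript $t$ denotes a time slice, and $(E)^{\rm in}_r:=\{y\in\Omega:\dist(y,E)<r\}$.

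\begin{theorem}\label{T:unique}
Let $u\in L^\infty(Q)\cap L^1_\loc([0,T);BV_\loc(\Omega))$ with $\dv u\in L^1((0,T);L^\infty(\Omega))$. Suppose that
\begin{itemize}
\item[(i)] $\Gamma^-$ is contained in an open set $O\subset\R^d\times(0,T)$ such that $u_t\in BV_\loc(O_t)$ for a.e. $t$ and $\nabla u_t\otimes dt$ is a locally finite measure on $O$;
\item[(ii)] for a.e. $t\in(0,T)$,
\[
\lim_{r\to0}\frac1r\int_{(\Gamma^+_t)^{\rm in}_r}(u_t\cdot\nabla\delta)_+\,dy=0.
\]
\end{itemize}
Then, given $f\in L^1(Q)$, $c\in L^1((0,T);L^\infty(\Omega))$, $\rho_0\in L^\infty(\Omega)$ and $g\in L^\infty(\Gamma^-)$, problem \eqref{CE} has at most one solution in $L^\infty(Q)$.
\end{theorem}

It is immaterial how $u$ is continued outside $\Omega$ in (i), since we use only the consequence
\begin{equation}\label{BV}
\int_0^T|\nabla u_t|(K_t\cap\Omega)\,dt<\infty\qquad\text{for every compact }K\subset O.
\end{equation}
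We also prove the more general form of the theorem, \cite[Theorem 4.5]{CDIN}, which includes a renormalization formula up to the boundary. It is Theorem \ref{T:renorm} below.

The core of the matter is a chain rule for the trace of $\beta(\rho)u$ on $\Gamma^-$. In \cite{CDIN}, following \cite[Theorem 4.2]{ACM}, both $u$ and $\rho$ are extended across $\Lambda$ by Gagliardo's theorem. This requires a jointly measurable $BV$ trace of $u$, as well as gluing and product rules. A third Gagliardo extension separates $\Gamma^+$ from $\Gamma^-$, and is handled by slicing Sobolev traces and by Minkowski contents.

Here we extend by zero and mollify with a kernel that pushes supports into $\Omega$. The commutator then sees only the variation of $u$ inside $\Omega$, and we obtain
\[
|\Tr(\beta(\rho)u)-\beta(k)\Tr(u)|\leq\|\beta'\|_\infty\,|\Tr(\rho u)-k\Tr(u)|\qquad\text{a.e. on }\Gamma^-,\quad\forall k\in\Q.
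\]
The chain rule follows by letting $k$ tend to the boundary datum. On $\Gamma^+$ the Fubini bound is enough. Apart from textbook facts, the one result we import is Ambrosio's interior renormalization theorem. It is used in the same way in \cite{CDIN}, and it says nothing about the boundary.

Several ingredients are borrowed. Comparison with constants goes back to Kruzhkov \cite{Kru} and, at the boundary, to Bardos, le Roux and N\'ed\'elec \cite{BLN}. One-sided kernels appear in the commutator lemma of Blouza and Le Dret \cite{BL}, and in the work of Boyer \cite{Boy} and Eto and Giga \cite{EG} on Sobolev velocity fields. The idea that a merely bounded commutator suffices on a hypersurface not charged by $|\nabla u|$ comes from \cite{ACM}. Formula \eqref{layer} is standard, see \cite{Sil}, and estimates of the type of Lemma \ref{L:fubini} are obtained by Irving and Sharif \cite{IS} with a covering argument. Lemma \ref{L:normal} is a known fact, which underlies \cite[Proposition 5.5]{DI}. What we add is the reduction of both theorems to the two inequalities displayed above, and direct proofs of those inequalities.

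\subsection{Plan of the paper}
Section \ref{S:tools} fixes the notation, states the results we quote and proves two lemmas on Lipschitz sets. Theorem \ref{T:trace} is proved in Section \ref{S:trace}. Section \ref{S:CE} deals with the continuity equation.

\section{Technical tools}\label{S:tools}

\subsection{Notation}
We write $h=h_+-h_-$ for the splitting into positive and negative parts, and $\sigma_T:=\sigma\otimes dt$ on $\Lambda$. For small $r>0$ we set
\[
S_r:=\{y\in\Omega:\delta(y)<r\},\qquad\chi_r:=\min\{\delta/r,1\}.
\]
If $\varphi$ is $C^1$, then $\varphi\chi_r$ may be used as a test function in $\Omega$ for the divergence of a field in $\MD(\Omega)$, and likewise in space-time. To see this, mollify $\varphi\,(\chi_r-s)_+$ and then let $s\downarrow0$.

\subsection{Functions of bounded variation}
We need two textbook facts. First, let $W$ be open, $v\in BV_\loc(W)$ and $z\in\R^d$, and let $E$ be a Borel set such that the segment $[y,y+z]$ lies in $W$ for each $y\in E$. Then
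\begin{equation}\label{transl}
\int_E|v(y+z)-v(y)|\,dy\leq|z|\,|\nabla v|(W).
\end{equation}
For smooth $v$ this is the fundamental theorem of calculus. The general case follows by mollification, taking $E$ compact first.

Second, if $v\in BV(\Omega)$, then for $\sigma$-a.e. $x$ there is a value $v^\Omega(x)$ such that $A_r[v-v^\Omega(x)](x)\to0$ as $r\to0$ \cite[Theorem 3.87]{AFP}. By a cut-off, the same holds locally wherever $v$ is $BV$ up to $\partial\Omega$. This second fact is not needed for Theorems \ref{T:trace} and \ref{T:unique}.

We also use the local form of the renormalization theorem of \cite{Amb}.

\begin{theorem}[Ambrosio]\label{T:Amb}
Let $J$ be an open interval and let $u\in L^1_\loc(J;BV_\loc(\Omega))$ with $\dv u\in L^1_\loc(\Omega\times J)$. If $\rho\in L^\infty(\Omega\times J)$ and $\partial_t\rho+\dv(\rho u)=F\in L^1_\loc(\Omega\times J)$, then for every $\beta\in C^1(\R)$
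\[
\partial_t\beta(\rho)+\dv(\beta(\rho)u)=\beta'(\rho)F+\big(\beta(\rho)-\rho\beta'(\rho)\big)\dv u\qquad\text{in }\mathcal D'(\Omega\times J).
\]
\end{theorem}

\subsection{Lipschitz sets and the distance function}

\begin{lemma}\label{L:fubini}
There is $C=C(\Omega)$ such that, for small $r$, we have $|S_r|\leq Cr$ and
\begin{equation}\label{upper}
\int_EA_r[h]\,d\sigma\leq\frac Cr\int_{(E)^{\rm in}_r}|h|\,dy
\end{equation}
for all $h\in L^\infty(\Omega)$ and all Borel sets $E\subset\partial\Omega$. Moreover, for every $\varphi\in C(\overline\Omega)$,
\begin{equation}\label{lower}
\limsup_{r\to0}\frac1r\int_{S_r}|\varphi h|\,dy\leq C\limsup_{r\to0}\int_{\partial\Omega}|\varphi|\,A_r[h]\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\int_EA_r[h]\,d\sigma=\frac1{r^d}\int_\Omega|h(y)|\,\sigma(E\cap B_r(y))\,dy.
\]
Since $\partial\Omega$ is compact and locally a Lipschitz graph, $\sigma(B_r(y))\leq Cr^{d-1}$ for all $y$, and $\sigma(B_r(x))\geq r^{d-1}/C$ for $x\in\partial\Omega$. The first bound gives \eqref{upper}. If $y\in S_r$, then $B_{2r}(y)$ contains a ball of radius $r$ centred on $\partial\Omega$, so the second bound gives
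\[
\frac1r\int_{S_r}|h|\,dy\leq C\int_{\partial\Omega}A_{2r}[h]\,d\sigma.
\]
The choice $h=1$ yields $|S_r|\leq Cr$. For \eqref{lower}, replace $h$ by $\varphi h$ and note that $A_{2r}[\varphi h]\leq|\varphi|A_{2r}[h]+o(1)$ uniformly on $\partial\Omega$.
\end{proof}

\begin{lemma}\label{L:normal}
For $\sigma$-a.e. $x$ we have $A_r[\nabla\delta+n(x)](x)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
By Rademacher's theorem we may assume that the graph describing $\partial\Omega$ is differentiable at $x$. Put $\nu:=-n(x)$, $D_r:=\{z\in B_1:x+rz\in\Omega\}$ and $\delta_r(z):=\delta(x+rz)/r$. Differentiability gives $|D_r|\to|B_1|/2$ and $\delta_r(z)\to(z\cdot\nu)_+$ uniformly on $B_1$. The functions $\delta_r$ are $1$-Lipschitz, so their gradients converge weakly in $L^2(B_1)$ to $\nu\mathbf 1_{\{z\cdot\nu>0\}}$. These gradients vanish a.e. in $B_1\setminus D_r$. Hence
\[
\int_{D_r}|\nabla\delta_r-\nu|^2\,dz\leq2|D_r|-2\int_{B_1}\nabla\delta_r\cdot\nu\,dz\longrightarrow0,
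\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Normal Lebesgue trace: the Gauss-Green identity}\label{S:trace}

\begin{proof}[Proof of Theorem \ref{T:trace}]
Let $v\in\MD(\Omega)$ and $\varphi\in C^1_c(\R^d)$. Testing $\dv v$ with $\varphi\chi_r$ and letting $r\to0$, we find
\begin{equation}\label{layer}
\langle\Tr(v;\partial\Omega),\varphi\rangle=-\lim_{r\to0}\frac1r\int_{S_r}\varphi\,v\cdot\nabla\delta\,dy.
\end{equation}
By \eqref{lower} and the reverse Fatou lemma, the right-hand side is at most $C\int|\varphi|\limsup_{r}A_r[v\cdot\nabla\delta]\,d\sigma$ in absolute value. As $\varphi$ is arbitrary, the trace is a bounded function and
\begin{equation}\label{bound}
|\Tr(v;\partial\Omega)|\leq C\limsup_{r\to0}A_r[v\cdot\nabla\delta]\qquad\sigma\text{-a.e.},
\end{equation}
with $C=C(\Omega)$.

Now take $v=u-\xi$ with $\xi\in\Q^d$. By the classical divergence theorem its trace is $\Tr(u;\partial\Omega)-\xi\cdot n$. For $x\in\Sigma$ write
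\[
(u-\xi)\cdot\nabla\delta=\big(u\cdot\nabla\delta+u_n(x)\big)-\xi\cdot\big(\nabla\delta+n(x)\big)+\big(\xi\cdot n(x)-u_n(x)\big).
\]
For a.e. $x\in\Sigma$, the averages $A_r[\,\cdot\,](x)$ of the first two terms tend to zero, by hypothesis and by Lemma \ref{L:normal}. The third term is constant. Thus, outside a single null subset of $\Sigma$, \eqref{bound} gives
\[
|\Tr(u;\partial\Omega)(x)-\xi\cdot n(x)|\leq C\,|B_1|\,|u_n(x)-\xi\cdot n(x)|\qquad\forall\xi\in\Q^d.
\]
It remains to let $\xi\to u_n(x)n(x)$.
\end{proof}

\section{The continuity equation on bounded domains}\label{S:CE}

Let $u\in L^\infty(Q;\R^d)$ with $\dv u\in L^1(Q)$, and set
\[
\T w:=\partial_tw+\dv(wu),\qquad\W:=\{w\in L^\infty(Q):\T w\in L^1(Q)\}.
\]
The vector space $\W$ contains the constants. For $w\in\W$, the space-time field $(wu,w)$ belongs to $\MD(Q)$. We denote by $\Tr(wu)\in L^\infty(\Lambda)$ the restriction to $\Lambda$ of its normal trace. It is linear in $w$ and is characterized by
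\begin{equation}\label{green}
\int_\Lambda\varphi\Tr(wu)\,d\sigma_T=\int_Q\Big(w(\partial_t\varphi+u\cdot\nabla\varphi)+\varphi\,\T w\Big)dy\,dt\qquad\forall\varphi\in C^1_c(\R^d\times(0,T)).
\end{equation}
The following definitions are those of \cite{CDS,CDIN}.

\begin{definition}\label{D:sol}
The set $\Gamma^+$ is the support in $\Lambda$ of $\sigma_T\llcorner\{\Tr(u)\geq0\}$, and $\Gamma^-:=\Lambda\setminus\Gamma^+$. In particular $\Tr(u)<0$ a.e. on $\Gamma^-$. A function $\rho\in\W$ solves \eqref{CE} if $\Tr(\rho u)=g\Tr(u)$ a.e. on $\Gamma^-$ and, for all $\varphi\in C^1_c(\overline\Omega\times[0,T))$,
\[
\int_Q\Big(\rho(\partial_t\varphi+u\cdot\nabla\varphi)+(c\rho+f)\varphi\Big)dy\,dt+\int_\Omega\rho_0\,\varphi(\cdot,0)\,dy=\int_\Lambda\varphi\Tr(\rho u)\,d\sigma_T.
\]
\end{definition}

We first prove the inequality that will yield the chain rule.

\begin{proposition}\label{P:contraction}
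Assume that $u_t\in BV_\loc(\Omega)$ for a.e. $t$ and that \eqref{BV} holds. Let $\gamma\in C^1(\R)$ satisfy $\gamma(0)=0$ and $|\gamma'|\leq M$. If both $w$ and $\gamma(w)$ belong to $\W$, then
\[
|\Tr(\gamma(w)u)|\leq M\,|\Tr(wu)|\qquad\text{a.e. on }\Lambda\cap O.
\]
\end{proposition}

\begin{proof}
The claim is local. We work in a cylinder $B\times I\Subset O$, where $B$ is a ball in which $\Omega$ is the region above a Lipschitz graph. There is then a nonempty open cone $Z$ with vertex at the origin such that
\begin{equation}\label{cone}
y\in\overline\Omega\cap B,\quad z\in Z,\quad y+z\in B\qquad\Longrightarrow\qquad y+z\in\Omega.
\end{equation}
Fix $\eta\in C^\infty_c(Z\cap B_1)$ with $\eta\geq0$ and $\int\eta=1$, and put $\eta_\e:=\e^{-d}\eta(\cdot/\e)$. Extend $u$, $w$ and $\T w$ by zero outside $Q$. Then \eqref{green} says that
\[
\partial_tw+\dv(wu)=m:=\T w\,dy\,dt-\Tr(wu)\,\sigma_T\qquad\text{in }\R^d\times(0,T).
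\]
Convolving in space, we see that $w_\e:=w*\eta_\e$ belongs to $W^{1,1}\cap L^\infty(\R^d\times(0,T))$ and solves
\[
\partial_tw_\e+u\cdot\nabla w_\e=m*\eta_\e+R_\e,\qquad R_\e(y,t):=\int w_t(y-\e z)\,\frac{u_t(y)-u_t(y-\e z)}{\e}\cdot\nabla\eta(z)\,dz.
\]

Let $V\subset B\times I$ be open, let $\varphi\in C^1_c(V)$ with $|\varphi|\leq1$, and let $\e<\dist(\spt\varphi,\partial V)$. The function $\gamma(w_\e)$ vanishes unless $y\in\overline\Omega+\e\spt\eta$. So, by \eqref{cone}, $\varphi\gamma(w_\e)$ has compact support in $Q$, and we can integrate by parts with no boundary term:
\begin{equation}\label{ibp}
-\int_Q\gamma(w_\e)(\partial_t\varphi+u\cdot\nabla\varphi)=\int_Q\varphi\Big(\gamma'(w_\e)(m*\eta_\e+R_\e)+\gamma(w_\e)\dv u\Big).
\end{equation}
We have $\int|\varphi|\,|m*\eta_\e|\leq|m|(V)$. In $\int|\varphi R_\e|$ only those $z\in\spt\eta$ and $(y,t)\in\spt\varphi$ with $y-\e z\in\Omega$ contribute. For these, \eqref{cone} shows that the whole segment $[y-\e z,y]$ lies in $V_t\cap\Omega$. Hence \eqref{transl} gives
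\[
\int_Q|\varphi R_\e|\leq\|w\|_{L^\infty}\|\nabla\eta\|_{L^1}\int_0^T|\nabla u_t|(V_t\cap\Omega)\,dt.
\]
Let $\e\to0$ in \eqref{ibp} and apply \eqref{green} to $\gamma(w)$. Taking the supremum over $\varphi$, we obtain
\[
\int_{V\cap\Lambda}|\Tr(\gamma(w)u)|\,d\sigma_T\leq M\int_{V\cap\Lambda}|\Tr(wu)|\,d\sigma_T+C\lambda(V\cap Q),
\]
where $C$ does not depend on $V$ and
\[
\lambda:=\big(|\T w|+|\T(\gamma(w))|+|\dv u|\big)\,dy\,dt+|\nabla u_t|\otimes dt.
\]
By \eqref{BV}, $\lambda$ is finite on $(B\times I)\cap Q$. If $V$ decreases to a compact set $K\subset\Lambda\cap(B\times I)$, then $V\cap Q$ decreases to the empty set and the last term disappears. Since $K$ is arbitrary, the claim follows.
\end{proof}

The next result is \cite[Theorem 4.5]{CDIN}. It contains Theorem \ref{T:unique}.

\begin{theorem}\label{T:renorm}
Let $u\in L^\infty(Q)\cap L^1_\loc([0,T);BV_\loc(\Omega))$, with $\dv u\in L^1(Q)$, satisfy (i) and (ii) of Theorem \ref{T:unique}. Let $c,f\in L^1(Q)$, $\rho_0\in L^\infty(\Omega)$ and $g\in L^\infty(\Gamma^-)$, and let $\rho\in L^\infty(Q)$ solve \eqref{CE}. Given $\beta\in C^1(\R)$, set
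\[
H:=\big(\beta(\rho)-\rho\beta'(\rho)\big)\dv u+(c\rho+f)\beta'(\rho).
\]
Then, for every $\varphi\in C^1_c(\overline\Omega\times[0,T))$,
\begin{multline}\label{formula}
\int_Q\Big(\beta(\rho)(\partial_t\varphi+u\cdot\nabla\varphi)+H\varphi\Big)dy\,dt+\int_\Omega\beta(\rho_0)\varphi(\cdot,0)\,dy\\
=\int_{\Gamma^-}\varphi\beta(g)\Tr(u)\,d\sigma_T+\lim_{r\to0}\frac1r\int_0^T\!\!\int_{S_r}\varphi\beta(\rho)(u\cdot\nabla\delta)_-\,dy\,dt,
\end{multline}
and in particular the limit exists. If moreover $(\dv u-2c)_-\in L^1((0,T);L^\infty(\Omega))$, then $\rho$ is the only bounded solution.
\end{theorem}

\begin{proof}
Since $\rho$, $\rho_0$ and $g$ are bounded, we may assume that $M:=\sup|\beta'|<\infty$. Put $a:=u\cdot\nabla\delta$ and consider the measures on $\overline Q$
\[
\mu_r^\pm:=\frac1r\,\beta(\rho)\,a_\pm\,\mathbf 1_{S_r\times(0,T)}\,dy\,dt.
\]
Their total variations are bounded as $r\to0$, because $|S_r|\leq Cr$. Let $(\mu^+,\mu^-)$ be any weak$^*$ limit point of $(\mu_r^+,\mu_r^-)$.

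\step{1}{Interior renormalization}
For $t<0$ set $\rho:=\rho_0$ and $u,c,f:=0$. The equation then holds in $\Omega\times(-\infty,T)$, where we apply Theorem \ref{T:Amb}. It shows that $\beta(\rho)\in\W$ with $\T(\beta(\rho))=H$, so that $\tau:=\Tr(\beta(\rho)u)$ is defined. Testing the renormalized equation with $\varphi\chi_r$ and letting $r\to0$, we get
\begin{equation}\label{balance}
\int_Q\Big(\beta(\rho)(\partial_t\varphi+u\cdot\nabla\varphi)+H\varphi\Big)dy\,dt+\int_\Omega\beta(\rho_0)\varphi(\cdot,0)\,dy=\int\varphi\,d(\mu^--\mu^+).
\end{equation}

For $\varphi\in C(\overline Q)$, apply \eqref{lower} at each time and then the reverse Fatou lemma in $t$. This gives
\[
\Big|\int\varphi\,d\mu^\pm\Big|\leq C\int_0^T\limsup_{r\to0}\int_{\partial\Omega}|\varphi_t|\,A_r[(a_t)_\pm]\,d\sigma\,dt.
\]
The averages $A_r[(a_t)_\pm]$ are uniformly bounded. Therefore, for either sign and any Borel set $E\subset\Lambda$,
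\begin{equation}\label{conc}
\lim_{r\to0}\int_{E_t}A_r[(a_t)_\pm]\,d\sigma=0\ \text{ for a.e. }t\qquad\Longrightarrow\qquad|\mu^\pm|\leq C\,\sigma_T\llcorner(\Lambda\setminus E).
\end{equation}
The choice $E=\emptyset$ shows that both $\mu^\pm$ are concentrated on $\Lambda$. Comparing \eqref{balance} with \eqref{green}, we conclude that
\begin{equation}\label{split}
\mu^--\mu^+=\tau\,\sigma_T.
\end{equation}

\step{2}{The chain rule on $\Gamma^-$}
For $k\in\Q$, apply Proposition \ref{P:contraction} with $w=\rho-k$ and $\gamma(s)=\beta(s+k)-\beta(k)$. Outside a single null subset of $\Gamma^-\subset O$ we obtain
\[
|\tau-\beta(k)\Tr(u)|\leq M|\Tr(\rho u)-k\Tr(u)|=M|g-k|\,|\Tr(u)|\qquad\forall k\in\Q.
\]
At each remaining point let $k\to g(x,t)$. This proves
\begin{equation}\label{inflow}
\tau=\beta(g)\Tr(u)\qquad\text{a.e. on }\Gamma^-.
\end{equation}

\step{3}{The sign on $\Gamma^+$}
By (ii) and \eqref{upper}, the hypothesis of \eqref{conc} holds for $a_+$ with $E=\Gamma^+$. So $|\mu^+|(\Gamma^+)=0$, and \eqref{split} gives
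\begin{equation}\label{outflow}
\tau\,\sigma_T\llcorner\Gamma^+=\mu^-\llcorner\Gamma^+.
\end{equation}
In particular, $\tau\geq0$ a.e. on $\Gamma^+$ whenever $\beta(\rho)\geq0$.

\step{4}{Uniqueness}
By linearity, suppose that $f$, $g$ and $\rho_0$ vanish, and take $\beta(s)=s^2$ on the range of the data and of $\rho$. Then $H=(2c-\dv u)\rho^2$, and $\tau\geq0$ a.e. on $\Lambda$ by Steps 2 and 3. Put
\[
e(t):=\int_\Omega\rho_t^2\,dy,\qquad G(t):=\|(\dv u_t-2c_t)_-\|_{L^\infty(\Omega)}.
\]
For $\varphi=\alpha(t)$ with $0\leq\alpha\in C^1_c([0,T))$, \eqref{balance} and \eqref{split} give $-\int_0^T\alpha'e\,dt\leq\int_0^T\alpha Ge\,dt$. Hence $e(t)\leq\int_0^tGe\,ds$ for a.e. $t$. If $G\in L^1(0,T)$, Gr\"onwall's lemma yields $\rho=0$. This completes the proof of Theorem \ref{T:unique}.

\step{5}{The renormalization formula}
We claim that $|\mu^-|(\Gamma^-)=0$. In \eqref{green} take $w=1$ and $\varphi=\alpha(t)\psi(y)$, with $\psi$ in a countable $C^1$-dense subset of $C^1_c(\R^d)$. We find that $\Tr(u)(\cdot,t)=\Tr(u_t;\partial\Omega)$ for a.e. $t$. In particular, for a.e. $t$, this function is negative a.e. on $\Gamma_t^-$.

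By \eqref{BV}, for a.e. $t$ the field $u_t$ is $BV$ up to the boundary near every point of $\Gamma^-_t$, so it has a $BV$ trace $u_t^\Omega$ there. By Lemma \ref{L:normal}, $u_t^\Omega\cdot n$ is the normal Lebesgue trace of $u_t$ on $\Gamma^-_t$, and by Theorem \ref{T:trace} it equals $\Tr(u)(\cdot,t)$. Since this value is negative,
\[
A_r[(a_t)_-](x)\leq A_r[a_t+\Tr(u)(x,t)](x)\longrightarrow0\qquad\text{for a.e. }x\in\Gamma^-_t.
\]
The claim follows from dominated convergence and \eqref{conc} with $E=\Gamma^-$.

Together with \eqref{outflow}, the claim gives $\mu^-=\tau\,\sigma_T\llcorner\Gamma^+$. This measure does not depend on the chosen limit point, so the whole family $\mu_r^-$ converges to it. The limit in \eqref{formula} therefore exists and equals $\int_{\Gamma^+}\varphi\tau\,d\sigma_T$. Now \eqref{formula} follows from \eqref{balance}, \eqref{split} and \eqref{inflow}.
\end{proof}

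\begin{remark}
The proof never uses that $\Gamma^+$ is closed, and (ii) enters only through the condition $\int_{\Gamma_t^+}A_r[(a_t)_+]\,d\sigma\to0$ for a.e. $t$. One may therefore pose \eqref{CE} with the Borel sets $\Gamma^+=\{\Tr(u)\geq0\}$ and $\Gamma^-=\{\Tr(u)<0\}$. By Theorem \ref{T:trace}, Theorem \ref{T:renorm} then holds with (ii) replaced by the existence of the normal Lebesgue trace of $u_t$ on $\Gamma_t^+$ for a.e. $t$.
\end{remark}

\end{document}
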